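\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}

\def\pg{\mbox{\rm PG}}
\def\ag{\mbox{\rm AG}}
\def\gf{\mbox{\rm GF}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\Q{\mathcal{Q}}
\def\S{\mathcal{S}}
\newcommand{\erz}[1]{\langle #1 \rangle}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}

\begin{document}
\title{The spectrum of maximal partial line spreads of $\pg(3,q)$ and $\pg(4,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every large prime power $q$, the space $\pg(3,q)$ has a maximal partial line spread of each size from $(2+o(1))q\log_2q$ to $q^2-q+2$, and that $\pg(4,q)$ has one of each size from $10q^2\ln q$ to the largest possible size $q^3+1$. These are the two dimensions left open by the interval theorem of G\'acs and Sz\H{o}nyi. Both intervals start within a logarithmic factor of the smallest possible size.
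\end{abstract}

{\bf keywords:} maximal partial spreads, blocking sets, reguli, spectrum.

\section{Introduction and definitions}

Let $\ell$ be a line of a regular spread of $\pg(3,q)$. The spread is a union of $q$ reguli that pairwise share only $\ell$. Through each point of $\ell$, draw a transversal to one of these reguli, and discard the spread lines that are met. If $m-1$ reguli are not used, then we are left with $mq+1$ pairwise skew lines. By a random choice, G\'acs and Sz\H{o}nyi showed that nearly all sizes of this form are attained by sets of skew lines that cannot be enlarged.

\begin{Pro}[\cite{GS}]\label{pro:gs}
There is a constant $C$ such that, for large $q$ and every integer $m$ with $C\log q\le m\le q$, the space $\pg(3,q)$ has a maximal partial spread of size $mq+1$.
\end{Pro}

This accounts for one size in every $q$, and raises the question whether the sizes in between occur. We now fix the terminology, recall what is known, and state our answer.

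A {\em partial spread} of $\pg(N,q)$ is a set of pairwise skew lines. It is {\em maximal} if no line can be added to it. A point on none of its lines is a {\em hole}. The {\em spectrum} of $\pg(N,q)$ is the set of sizes of its maximal partial spreads.

For $N\ge5$, the spectrum contains every integer from $O(Nq^{N-2}\log q)$ up to a number of order $q^{N-1}$ \cite{GS}. For even $N\ge6$, Eisfeld, Storme and Sziklai \cite{ESS} continued this interval to the largest possible size.

For $N=3$, a maximal partial spread has at least $2q$ lines \cite{Glynn}, and the size $q^2-q+2$ occurs for every $q>3$ \cite{Bruen,BT,Freeman}. Heden \cite{Heden} obtained all sizes from $\frac12(q^2+1)+6$ to $q^2-q+2$ for odd $q\ge7$. For large even $q$, an interval starting near $\frac58q^2$ is due to Govaerts, Heden and Storme, and to Jungnickel and Storme, see \cite{JS}. Below $\frac12q^2$, the results known to us concern special sizes, such as those of Proposition~\ref{pro:gs}, and computer searches \cite{IR}.

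For $N=4$, the smallest and largest sizes are $q^2+1$ and $q^3+1$ \cite{Beu75,Beu80}. Constructions near these two ends can be found in \cite{RI,ESS}.

We prove the following theorems.

\begin{Th}\label{th:three}
Let $q>1000$ be a prime power. Then $\pg(3,q)$ has a maximal partial spread of size $n$ for every integer $n$ with
\[
(2\log_2q+\log_2\log_2q+16)\,q\le n\le q^2-q+2.
\]
\end{Th}

\begin{Th}\label{th:four}
The space $\pg(4,q)$ has a maximal partial spread of size $n$ in each of the following cases.
\begin{compactenum}[\rm (a)]
\item $q$ is arbitrary and $10q^2\ln q\le n\le q^3-3q^2\ln q$.
\item $q>4000$ and $10q^2\ln q\le n\le q^3+1$.
\end{compactenum}
\end{Th}

De Beule, Hallez, Metsch and Storme \cite{DHMS} treat a maximal partial spread of a polar space as a set of generators blocking all generators. Blocking passes to supersets, it can be forced by covering a subgeometry, and it only has to be tested on the holes. In \cite{DHMS} this leads to lower bounds. Our constructions involve the analogous blocking property for lines. A cover of a line or a plane, together with a small fixed set of lines, blocks all lines outside an explicit family. Inside that family we can change the size in steps of one.

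The random choice of the fixed set follows \cite{GS}. Reversing reguli in a regular spread is classical, see for instance \cite{Bruen,Heden}. The new step in $\pg(3,q)$ is to reverse two reguli that lose the same number of lines, and to control this number and the parity of the size separately.

Theorem~\ref{th:three} is proved in Section~\ref{sec:three}, and Theorem~\ref{th:four} in Section~\ref{sec:four}. The only earlier existence result we use is that of the size $q^2-q+2$.

\section{Dimension three}\label{sec:three}

Put $v=q+1$ and $h=\lfloor q/2\rfloor$. We regard $F=\gf(q^2)$ as the affine plane $\ag(2,q)$, and write $T(z)=z+z^q$. A {\em circle} is a set $\{z:(z-a)^{q+1}=\rho\}$ with $a\in F$ and $\rho\in\gf(q)^*$. It has $q+1$ points, and it meets an affine line or another circle in at most two points. The circle $U=\{z:z^{q+1}=1\}$ is a cyclic group, with generator $g$ say. The {\em direction} of an affine line $L=z+\gf(q)d$ is $\delta(L)=d^{q-1}\in U$.

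We build $\pg(3,q)$ on $F\times F$ and put $\ell=\{0\}\times F$. The point $\erz{(0,y)}$ of $\ell$ is labelled by $y^{q-1}\in U$. Any other point $\erz{(x,y)}$ is labelled by $(x^{q-1},y/x)\in U\times F$. Both labellings are bijective. The lines skew to $\ell$ are the graphs of the maps $x\mapsto ax+bx^q$, that is, the sets
\[
[a,b]=\{(\omega,a+b\omega):\omega\in U\},\qquad a,b\in F.
\]
The lines $[z,0]$ form a regular spread with $\ell$. For $b\ne0$, the second coordinates of the points of $[a,b]$ form a circle, and we say that $[a,b]$ lies {\em over} this circle. Over each circle lie $q+1$ lines, and they are pairwise skew.

For an affine line $L$ and $\omega\in U$, the set $\{\omega\}\times L$ together with the point $\delta(L)\omega$ of $\ell$ is a line $L^\omega$. A {\em fan} is a family $(L_\omega)_{\omega\in U}$ of affine lines, not necessarily distinct, for which $\omega\mapsto\delta(L_\omega)\omega$ is a permutation of $U$. The $q+1$ {\em fan lines} $(L_\omega)^\omega$ are then pairwise skew and cover $\ell$. A line $[a,b]$ {\em survives} if it meets no fan line.

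\begin{Le}\label{le:basic}
Let $(L_\omega)$ be a fan, let $\C$ be a set of pairwise disjoint circles, and let $Z\subseteq F$ be the union of all $L_\omega$ and all circles of $\C$. Suppose that a line survives over each circle of $\C$, and that $Z$ contains no other circle. If $s$ lines survive over the circles of $\C$ in total, then there is a maximal partial spread of size
\[
v+|F\setminus Z|+s.
\]
\end{Le}
\begin{proof}
Let $\S$ consist of the fan lines, the lines $[z,0]$ with $z\notin Z$, and the $s$ survivors. These are pairwise skew. We show that every line meets a line of $\S$. This is clear for lines meeting $\ell$.

A line $[z,0]$ belongs to $\S$ if $z\notin Z$. It meets a fan line if $z$ lies on some $L_\omega$, and it meets a survivor if $z$ lies on a circle of $\C$. A line over a circle of $\C$ belongs to $\S$ or meets a fan line. Any other circle has a point $z\notin Z$, and every line over it meets $[z,0]$.
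\end{proof}

Our fans consist mostly of the parallel lines $K_c=\{z:T(z)=c\}$, $c\in\gf(q)$, which have direction $-1$. Every family of such lines is a fan.

Put $c_i=T(g^i)$ for $0\le i\le h$. These values are distinct, and $K_{c_i}\cap U=\{g^i,g^{-i}\}$. We call $c_1,\dots,c_h$ the {\em secant values}. The value $c_0=2$ gives a tangent to $U$, and for odd $q$ so does $-2$. For the remaining $h-1$ values, called {\em external}, the line $K_c$ misses $U$.

To {\em place} a value $c$ at the position $m\in\Z_v$ means to choose $L_\omega=K_c$ for $\omega=g^{-m}$. If $T(a)=0$, then $[a,g^j]$ meets the resulting fan line precisely when $T(g^{j-m})=c$. This gives the following rule.

\begin{Le}\label{le:rule}
Let $T(a)=0$. Among the lines $[a,g^j]$ over $a+U$, placing $c_i$ at $m$ destroys exactly those with $j=m\pm i$. Placing an external value destroys none.\qed
\end{Le}

\subsection{The case of large sizes}

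Here a single circle is enough.

\begin{Le}\label{le:large}
If $q\ge7$, then the spectrum of $\pg(3,q)$ contains every integer $n$ with $(q-h+1)q+3\le n\le q^2-q+1$.
\end{Le}
\begin{proof}
Take $\C=\{U\}$ and a fan that uses exactly $d\le h-1$ different lines $K_c$. A circle other than $U$ has at most $2d+2\le q$ points in $Z$, so it is not contained in $Z$. Suppose that the $d$ lines contain $t$ points of $U$ and destroy $k\le q$ lines over $U$. Then $|Z|=dq+v-t$ and $s=v-k$. So Lemma~\ref{le:basic} gives a size $n$ with
\[
q^2+1-n=(d-1)q+k-t.
\]

Let $2\le k\le q$. Some $k$-subset of $\Z_v$ is a union of at most $h+1$ pairs $\{m-1,m+1\}$. For $k=2,3$, take $\{0,2\}$ and $\{0,2,4\}$. For $k\ge4$, take $\{0,\dots,k-1\}$ and cover its even and its odd elements separately. Place $c_1$ at the midpoints $m$ of these pairs. At least $h$ positions remain, and we fill them using exactly $j$ external values, where $1\le j\le h-2$. Then $d=j+1$ and $t=2$, so $q^2+1-n=jq+k-2$.

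Next let $2\le j\le h-2$. Place $c_0$ at $0$ and $c_1$ at $1$, and fill the other positions using exactly $j-1$ external values. Then $d=j+1$, $t=3$ and $k=2$, so $q^2+1-n=jq-1$.

Hence $q^2+1-n$ takes every value from $q$ to $(h-1)q-2$.
\end{proof}

\subsection{The case of small sizes}

Throughout this subsection, $q>1000$. Put $u=\lceil\sqrt{v/2}\,\rceil$, so that $u\le q/40$. Almost all secant values must now be placed, and we first show that the number of destroyed lines can still be prescribed. For $I\subseteq\{0,\dots,h\}$ and an injection $m:I\to\Z_v$, put
\[
D(m)=\{m(i)+i,\ m(i)-i: i\in I\}.
\]
An element of $\Z_v$ is {\em free} for $m$ if it lies neither in $m(I)$ nor in $D(m)$.

\begin{Le}\label{le:count}
Let $|I|=h+1-\sigma$, and let $k$ be an integer with $2u\le k\le\frac23q-2\sigma$. Then there is an injection $m$ that has a free element and satisfies $|D(m)|\in\{k-1,k\}$.
\end{Le}
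\begin{proof}
First put $m_1(i)=2i$, so that $D(m_1)=\{i,3i:i\in I\}$. When $\sigma=0$, this set contains $0,\dots,h$ and the multiples of $3$ among $h+1,\dots,q$. These are at least $h+1+\frac13(q-2-h)\ge\frac23q$ elements. In general, therefore, $|D(m_1)|\ge\frac23q-2\sigma\ge k$. Choose an integer $z$ prime to $6$ with $h<z\le q$. As $2h<v$ and $3h-v<h$, the element $z$ is free for $m_1$.

Next write $i=\alpha+u\beta$ with $0\le\alpha<u$, so that $0\le\beta\le u$, and put $m_0(i)=\alpha-u\beta$. These are distinct integers between $-h$ and $u-1$, so $m_0$ is injective modulo $v$. We have $m_0(i)+i=2\alpha$ and $m_0(i)-i=-2u\beta$, and hence $|D(m_0)|\le2u\le k$. Since $h+1+2u<v$, there is a free element. After adding a constant to $m_0$, we may assume that $z$ is free.

We pass from $m_0$ to $m_1$ by changing one value at a time, keeping the map injective and $z$ free. Suppose that the current map has $m(i)\ne m_1(i)$. If $m_1(i)=m(j)$ for some $j$, first move $m(j)$ to an element outside $m(I)\cup\{z,z+j,z-j\}$. Then move $m(i)$ to $m_1(i)$. This increases the number of agreements with $m_1$.

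Each single change alters $|D(m)|$ by at most two. So the last map in the sequence with $|D(m)|\le k$ is as required.
\end{proof}

This range for $k$ is shorter than the gaps in Proposition~\ref{pro:gs}. We double its effect with a second circle, and correct the parity with two lines not parallel to the $K_c$.

\begin{Le}\label{le:config}
There exist $a\in F$ and affine lines $M,M_0,M_1$ with the following properties.
\begin{compactenum}[\rm (a)]
\item $T(a)=0$, the circles $U$ and $a+U$ are disjoint, and the three lines miss both circles.
\item $\delta(M_0)=\delta(M_1)=\delta$ and $\delta(M)=\delta^{-1}$, where $\delta^2\ne1$.
\item The values $e_0=T(M\cap M_0)$ and $e_1=T(M\cap M_1)$ are distinct and different from $\pm2$.
\end{compactenum}
\end{Le}
\begin{proof}
Suppose that $T(a)=0$ and $a=\zeta-\zeta'$ with $\zeta,\zeta'\in U$. Then $T(\zeta)=T(\zeta')$, so $a=0$ or $a=\zeta-\zeta^{-1}$. The map $\zeta\mapsto\zeta-\zeta^{-1}$ on $U$ takes the value $0$. It is invariant under the involution $\zeta\mapsto-\zeta^{-1}$, which has at most two fixed points, so it takes at most $\frac12(q+3)<q$ values. Hence some $a$ with $T(a)=0$ gives disjoint circles.

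Each circle meets $\frac12(q+1)(q+2)$ of the $q(q+1)$ affine lines, and at least $\frac14(q+1)^2$ lines meet both circles. So at least $\frac14(q+1)(q-7)$ lines miss both. At most $2q$ lines have direction $\pm1$. It follows that four lines with a common direction $\delta\ne\pm1$ miss both circles.

The affine map $z\mapsto z^q+a$ interchanges the two circles and inverts directions. Let $M$ be the image of one of the four lines. It meets them in four distinct points, and $T$ is injective on $M$ because $\delta(M)\ne-1$. So two of the four lines satisfy (c).
\end{proof}

We fix this configuration and an external value $e\ne e_1$, and we put
\[
W=U\cup(a+U)\cup M\cup M_0\cup M_1,\qquad X=\{2,e_0,e\}.
\]
We also put $\lambda=\log_2q$ and $r=\lfloor2\lambda+\log_2\lambda\rfloor+8$. As $q>1000$, we have $r\le3.2\lambda$ and $\lambda\le(q-3)/100$.

\begin{Le}\label{le:core}
There is a set $R\subseteq\gf(q)\setminus X$ with $|R|\le r$, such that every circle other than $U$ and $a+U$ has a point $z\notin W$ with $T(z)\in R$.
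\end{Le}
\begin{proof}
Form $R$ by $r$ independent uniform choices from $\gf(q)\setminus X$. A circle $C$ as in the statement has at most ten points in $W$. So $T(C\setminus W)$ has at least $\frac12(q-9)$ elements, and it omits at most ten elements of $T(C)$. A single choice misses $T(C\setminus W)$ with probability at most $p=(q+9)/(2q-6)$.

If $R$ fails for $C$, then either $R$ misses $T(C)$, or one choice falls among the omitted elements and all others miss $T(C\setminus W)$. The set $T(C)$ depends only on $\rho$ and on the trace of the centre. So there are fewer than $q^2$ such sets, while there are fewer than $q^3$ circles. The probability of failure is thus at most
\[
q^2p^r+q^3\,\frac{10r}{q-3}\,p^{r-1}\le11rq^2p^{r-1}.
\]
Now $(2p)^{r-1}\le\exp(12r/(q-3))<\frac32$ and $2^r>128\lambda q^2$. The probability is therefore less than $33r/(128\lambda)<1$.
\end{proof}

Let $B_0$ consist of $R$, the value $e_1$, four secant values outside $X$, and, for odd $q$, the value $-2$. Then $B_0\cap X=\emptyset$ and $|B_0|\le r+6$. The number $\sigma$ of secant values in $B_0$ satisfies $4\le\sigma\le r+5\le q/25$. Let $t\le2\sigma+1$ be the number of points $z\in U$ with $T(z)\in B_0$.

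\begin{Le}\label{le:block}
Let $B$ be obtained from $B_0$ by adding external values outside $X$. Then the spectrum contains the $2h$ consecutive integers
\[
3v+(q-2)|B|-2t-2k+\eta,\qquad 2u\le k\le2u+h-1,\quad\eta\in\{0,1\}.
\]
\end{Le}
\begin{proof}
We construct a fan that uses exactly the lines $M$, $M_\eta$, and $K_c$ with $c\notin B$.

Let $I=\{i:c_i\notin B\}$. Then $0\in I$ and $|I|=h+1-\sigma$. Since $2u+2\sigma\le q/6$, Lemma~\ref{le:count} applies to $k$. Place $c_i$ at $m(i)$ for $i\in I$. If $|D(m)|=k-1$, also place $c_0$ at a free element. By Lemma~\ref{le:rule}, exactly $k$ lines are destroyed over each of $U$ and $a+U$.

So far at most $h+2-\sigma<v/2$ positions are occupied. Hence there is an $\omega\in U$ such that neither $L_\omega$ nor $L_{-\delta\omega}$ has been chosen. These indices are different, and we put $L_\omega=M_\eta$ and $L_{-\delta\omega}=M$. The two fan lines meet $\ell$ in $\delta\omega$ and $-\omega$. Two lines $K_c$ in these positions would give the same two points in the opposite order, so the permutation condition is kept.

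There are $q-|B|-|I|$ external values outside $B$, one of which is $e$. At least $q-2-|I|$ positions remain. We fill them with these values, using each at least once.

Apply Lemma~\ref{le:basic} with $\C=\{U,a+U\}$. As $M$ and $M_\eta$ miss the circles, $v-k>0$ lines survive over each. By Lemma~\ref{le:core}, the set $Z$ contains no other circle. Of the $q|B|$ points with trace in $B$, exactly $2t$ lie on the two circles. Exactly $2|B|-\eta$ of them lie on $M\cup M_\eta$, because $e_1\in B$ and $e_0\notin B$. Hence $|F\setminus Z|=(q-2)|B|-2t+\eta$, and the size is as stated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:three}]
Start with $B=B_0$ and add the external values outside $X$ one by one. Each step shifts the interval of Lemma~\ref{le:block} by $q-2<2h$, so the union of these intervals has no gap. Its smallest element is at most $(|B_0|+2)q\le(r+8)q$, which does not exceed the lower bound of the theorem.

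The last set $B$ has at least $(h-3)+4$ elements. So the largest element of the union is at least
\[
3v+(q-2)(h+1)-(4\sigma+2)-4u+1\ge(h+3)q-4(\sigma+u)>(h+2)q+3.
\]
As $q-h\le h+1$, Lemma~\ref{le:large} continues the interval to $q^2-q+1$. The size $q^2-q+2$ is provided by \cite{Bruen,BT,Freeman}.
\end{proof}

\section{Dimension four}\label{sec:four}

The role of the line $\ell$ is now taken by a plane. The regular spread is replaced by the standard partition of the points outside this plane into $q^3$ lines, cf.\ \cite{Beu75}.

\subsection{Preliminaries}

Regard $F=\gf(q^3)$ as $\ag(3,q)$, choose $\theta\in F\setminus\gf(q)$, and build $\pg(4,q)$ on $\erz{1,\theta}\times F$. The group $G=F^*/\gf(q)^*$ is both the point set of the plane $\pi=\{0\}\times F$ and the set of directions of $\ag(3,q)$. Let $\Lambda\subset G$ be the line given by $\erz{1,\theta}$. As $G$ is a Singer group, each line of $\pi$ equals $d\Lambda$ for a unique $d\in G$.

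A point $\erz{(x,y)}$ outside $\pi$ is labelled by $(\erz{x},y/x)\in\Lambda\times F$. The hyperplanes on $\pi$ are the sets $H_x=\pi\cup(\{x\}\times F)$ with $x\in\Lambda$, and $H_1$ is the projective closure of $F$. The lines not contained in $\pi$ are of three kinds.
\begin{compactenum}[\rm (i)]
\item The lines $L^x=(\{x\}\times L)\cup\{dx\}$, where $L$ is an affine line of direction $d$ and $x\in\Lambda$.
\item The lines $\ell_a=\Lambda\times\{a\}$ with $a\in F$. These are the graphs of the maps $x\mapsto ax$.
\item The graphs of the other linear maps $\varphi:\erz{1,\theta}\to F$. The second coordinates of the points of such a line form the set
\[
\{\beta\}\cup\{\beta+\gamma/(\theta+t):t\in\gf(q)\},
\]
where $\beta=\varphi(1)$ and $\gamma=\varphi(\theta)-\beta\theta\ne0$. We call this set the {\em cubic} of $\varphi$.
\end{compactenum}

\begin{Le}\label{le:cubic}
Let $q\ge3$.
\begin{compactenum}[\rm (a)]
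\item For $P\in G$, no three of the points $P/x$, $x\in\Lambda$, are collinear.
\item A cubic has $q+1$ points, no three collinear. At most six of them lie on any hyperbolic quadric of $H_1$ that meets $\pi$ in two lines.
\end{compactenum}
\end{Le}
\begin{proof}
(a) The pairwise products of three pairwise non-proportional binary linear forms are linearly independent, and $1,\theta,\theta^2$ is a basis of $F$. So if $x_1,x_2,x_3$ represent distinct points of $\Lambda$, then $x_2x_3$, $x_1x_3$, $x_1x_2$ are independent. Now divide by $x_1x_2x_3$.

(b) Let $f(t)$ be the norm of $\theta+t$, an irreducible polynomial of degree three over $\gf(q)$. In $H_1$, the cubic is parametrized by
\[
\bigl(f(t),\ \beta f(t)+\gamma(\theta^q+t)(\theta^{q^2}+t)\bigr),\qquad t\in\gf(q)\cup\{\infty\}.
\]
By (a) it spans $H_1$, so it is a twisted cubic. Over $\gf(q^3)$ it meets $\pi$ in three conjugate points, and these are not collinear. Hence none of them lies on a line of $\pi$ defined over $\gf(q)$. The equation of the quadric therefore restricts to a non-zero binary form of degree six.
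\end{proof}

\subsection{The case $n\le q^3-3q^2\ln q$}

The interval in Theorem~\ref{th:four}~(a) is empty for prime powers $q<53$, so let $q\ge53$.

Take a regular spread of $H_1$. One of its lines, say $m$, lies in $\pi$. The others are lines $L_d^1$ with $d\in G\setminus m$, where $L_d$ has direction $d$ and the $L_d$ partition $F$. Fix $w\in\Lambda\setminus\{1\}$. Let $O$ be the common point of $m$ and $wm$, and let $m'$ be a third line of $\pi$ on $O$.

The spread lines meeting $m'$ form a regulus. Its opposite regulus consists of $m'$ and $q$ lines $M_e^1$ with $e\in m\setminus\{O\}$, where $M_e$ has direction $e$. The quadric $\Q$ carrying these reguli meets $\pi$ in $m\cup m'$. Fix $d_0\in m'\setminus\{O\}$ and put $\Omega=G\setminus(m\cup m'\cup wm)$, so that $|\Omega|=q^2-2q$.

\begin{Le}\label{le:random}
Let $j$ be an integer with $9q\ln q\le j\le|\Omega|-3q\ln q$. Then $\Omega$ has a subset $J$ of size $j$ with the following properties.
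\begin{compactenum}[\rm (a)]
\item If $\varphi$ is of kind {\rm (iii)} and $\varphi(1)\in L_{d_0}$, then its cubic meets some $L_d$ with $d\in J\cup(wm\setminus\{O\})$.
\item For each $P\in G$, there is an $x\in\Lambda\setminus\{1,w\}$ with $P/x\in\Omega\setminus J$.
\end{compactenum}
\end{Le}
\begin{proof}
Choose $J$ uniformly among the subsets of size $j$. It misses a given set of $s$ elements of $\Omega$ with probability at most $\exp(-js/|\Omega|)$, and the corresponding bound holds for $\Omega\setminus J$.

By Lemma~\ref{le:cubic}~(b), a cubic has at least $q-5$ points outside $\Q$. So it meets at least $\frac12(q-5)$ lines $L_d$ with $d\notin m'$. Either one of these directions lies on $wm$, or all of them lie in $\Omega$. There are fewer than $q^4$ maps $\varphi$ to consider.

By Lemma~\ref{le:cubic}~(a), at least $q-7$ of the points $P/x$ with $x\ne1,w$ lie in $\Omega$. As $q\ge53$, the probability that (a) or (b) fails is at most $q^4q^{-4.2}+2q^2q^{-2.7}<1$.
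\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:four}~(a)]
Write $n=2q^2+q+1+qj-r$ with $0\le r\le q-1$. Then $j$ lies in the range of Lemma~\ref{le:random}. Take $J$ from that lemma, and put $\Delta=J\cup(wm\setminus\{O\})\cup\{d_0\}$. Choose a set $E$ of $r$ points of $m\setminus\{O,O/w\}$, so that $wE\subseteq\Delta$. Let
\[
A=\bigcup_{d\in\Delta}L_d\ \setminus\ \bigcup_{e\in E}M_e.
\]
The $M_e$ are pairwise disjoint. Each meets $L_{d_0}$ once, and meets no other $L_d$ with $d\in\Delta$. Hence $|A|=q(j+q+1)-r$. Let $\S$ consist of
\begin{compactitem}
\item the line $m$, and the lines $L_d^1$ with $d\in G\setminus(m\cup\Delta)$,
\item the lines $M_e^w$ with $e\in E$,
\item for each $P\in\Delta\setminus wE$, one line $L_{P/x}^x$ with $x$ as in Lemma~\ref{le:random}~(b),
\item the lines $\ell_a$ with $a\in A$.
\end{compactitem}
The first three items give $q^2+1$ lines, which cover each point of $\pi$ exactly once. The affine lines used with the same $x$ are disjoint, and all affine lines used are disjoint from $A$. So $\S$ is a partial spread of size $q^2+1+|A|=n$.

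Suppose that some line consists of holes. It is skew to $\pi$, so it is the graph of a map $\varphi$. The only holes of $H_1$ are the points $(1,a)$ with $a\in L_{d_0}\cap M_e$ and $e\in E$, so $\varphi(1)$ is such an $a$. The line is not $\ell_a$, since $\ell_a$ meets $M_e^w$. By Lemma~\ref{le:random}~(a), its cubic contains a point $a'\in A$. Then the line meets $\ell_{a'}$, a contradiction.
\end{proof}

\subsection{The case $n\ge q^3-3q^2\ln q$}

Now we cover only a union of lines of $\pi$. For constructions at the very top of the spectrum, compare \cite{ESS}.

\begin{Le}\label{le:basic4}
Let $\A$ be a non-empty set of affine lines, with union $Z$ and set of directions $D$. Suppose that $Z$ contains no cubic and no affine line outside $\A$. Assign to each point $P\in D\Lambda$ a line $L^x$ on $P$ with $L\in\A$. Suppose that every $L\in\A$ occurs, and that the affine lines occurring with the same $x$ are disjoint. Then there is a maximal partial spread of size $q^3-|Z|+|D\Lambda|$.
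\end{Le}
\begin{proof}
Take the assigned lines and the lines $\ell_a$ with $a\notin Z$. They are pairwise skew. The covered set $D\Lambda$ contains a line, so it meets every line of $\pi$. A line $L^x$ either meets some $\ell_a$ with $a\notin Z$, or it has $L\in\A$ and passes through a point of $D\Lambda$. A line $\ell_a$ with $a\in Z$ meets an assigned line. A line of kind (iii) meets some $\ell_a$ with $a\notin Z$.
\end{proof}

Let $q>4000$, and put $b=\lceil7\ln q\rceil$ and $h=\lfloor q/2\rfloor$. Then $b+1\le q/60$. Take two lines $k,k'$ of $\pi$ and a point $V$ of $\pi$ on neither. Let $g_0$ join $V$ to $k\cap k'$, and let $g_1,\dots,g_{b+h+1}$ be further lines of $\pi$ on $V$. We call these $b+h+4$ lines the {\em frame}. Each of $g_1,\dots,g_b$ has $q-2$ points outside $\{V\}\cup k\cup k'$, and we {\em mark} $q-3$ of them.

For each frame line $d\Lambda$ we will choose an affine line of direction $d$, its {\em lift}. After that, for each marked point $dx$ on a frame line $d\Lambda$, we will choose an {\em extra line} of direction $d$, said to be of {\em type} $x$.

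\begin{Le}\label{le:lifts}
The choices can be made so that the following hold.
\begin{compactenum}[\rm (a)]
\item Each lift is disjoint from all other chosen lines, and extra lines of the same type are disjoint.
\item Each chosen line has at least $q/2$ points on no earlier line.
\item The union of the chosen lines contains no cubic and no further affine line.
\end{compactenum}
\end{Le}
\begin{proof}
There are $N\le(b+1)q\le q^2/60$ steps, each with $q^2$ parallel candidates. At most $b$ extra lines have the same type, so (a) excludes at most $(2b+h+4)q$ candidates in a step. The earlier lines cover at most $Nq$ points, so (b) excludes at most $2N$ candidates. At least $q^2/4$ candidates remain, and we choose one of them uniformly.

Fix a cubic or an affine line. Whatever the earlier choices are, the next line meets it with probability at most $4(q+1)/q^2\le5/q$. If it violates (c), then it is met in at least $s=\lceil q/2\rceil$ steps. This has probability at most
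\[
\binom Ns\Bigl(\frac5q\Bigr)^s\le\Bigl(\frac{10\mathrm{e}N}{q^2}\Bigr)^s<2^{-q/2}.
\]
There are fewer than $2q^6$ cubics and affine lines, so (c) holds with positive probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:four}~(b)]
Let $f_i$ be the size of the union of the first $i$ extra lines. Then $f_0=0$ and $q/2\le f_{i+1}-f_i\le q$. The last $f_i$ is at least $\frac12b(q-3)q\ge3q^2\ln q$.

Choose $i$, an integer $t$ with $1\le t\le b+h+1$, and $\eta\in\{0,1\}$. If $i>0$, we require $t>b$. Select the frame lines $k,k',g_1,\dots,g_{t-\eta}$, and also $g_0$ if $\eta=1$. Let $\A$ consist of their lifts and the first $i$ extra lines. Then $D\Lambda$ is the union of the selected lines, and
\[
|D\Lambda|=2q+2+t(q-2)+\eta,\qquad|Z|=(t+2)q+f_i.
\]
By Lemma~\ref{le:lifts}~(a) and (b), the set $Z$ contains no unused lift and no later extra line. By (c), it contains no cubic and no other line outside $\A$.

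To each of the first $i$ marked points, assign $L^x$, where $L$ is its extra line and $x$ is the type. Write every other point of $D\Lambda$ as $dx$ with $d\Lambda$ selected, and assign $L^x$ to it, where $L$ is the lift of $d\Lambda$. Each selected line has an unmarked point on no other selected line, so all lines of $\A$ occur. By Lemma~\ref{le:lifts}~(a), Lemma~\ref{le:basic4} applies. It gives a size $n$ with
\[
q^3+1-n=2t-1-\eta+f_i.
\]
For $i=0$, the right hand side takes all values from $0$ to $2b+2h+1$. For $i>0$, it takes the $2h+2>q$ consecutive values starting at $2b+f_i$. So it takes every integer value from $0$ to $3q^2\ln q$, and part (a) completes the proof.
\end{proof}

\section{Remarks}

Table~\ref{tab:spectrum} lists the intervals obtained. Together with \cite{GS}, they show that for every fixed $N\ge3$ and large $q$, the spectrum of $\pg(N,q)$ has no gap from $O(q^{N-2}\log q)$ up to order $q^{N-1}$. By the Klein correspondence, the first two rows also hold for maximal partial ovoids of $\mbox{\rm Q}^+(5,q)$.

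\begin{table}[h!]
\begin{center}
\begin{tabular}{|c|l|l|l|}
\hline
Space & Condition & From & To\\
\hline
$\pg(3,q)$ & $q\ge7$ & $(\lceil q/2\rceil+1)q+3$ & $q^2-q+2$\\
 & $q>1000$ & $(2\log_2q+\log_2\log_2q+16)q$ & $q^2-q+2$\\
\hline
$\pg(4,q)$ & all $q$ & $10q^2\ln q$ & $q^3-3q^2\ln q$\\
 & $q>4000$ & $10q^2\ln q$ & $q^3+1$\\
\hline
\end{tabular}
\caption{Intervals contained in the spectrum}\label{tab:spectrum}
\end{center}
\end{table}

We do not determine the ends of the spectrum of $\pg(3,q)$. Our method says nothing about sizes above $q^2-q+2$. It also leaves the logarithmic gap between Glynn's bound and the smallest examples; see \cite{SV} for recent work on the corresponding problem in polar spaces. In our proof, the logarithm enters only through Lemma~\ref{le:core}.

In $\pg(4,q)$, the interval cannot be continued down to the minimum $q^2+1$. Sufficiently small maximal partial spreads cover a hyperplane \cite{Beu80}, and counting the points of that hyperplane shows that their size is $1$ modulo $q$.

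\end{document}
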